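\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title[Matrix concentration for random walks on groups]{Matrix Brascamp--Lieb and concentration inequalities for time-inhomogeneous random walks on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Herm}{\mathsf{Herm}_m}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lmax}{\lambda_{\max}}
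\newcommand{\one}{\mathbf 1}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\JS}{JS}
\DeclareMathOperator{\Fid}{Fid}

\begin{document}

\begin{abstract}
We show that entropy inequalities for conjugation-invariant dynamics on a finite group pass from scalars to matrices with no loss in the dimension. In our main regime each step randomises a coset of a subgroup. We find the optimal constant in the contraction of matrix entropy, and in the dual Brascamp--Lieb inequality for the trace exponential. It does not depend on the size of the matrices and is attained at the indicator of a normal subgroup. For walks whose steps have bounded order, we deduce a matrix log-Sobolev inequality with an explicit constant comparable to the scalar one. As a result, sums of arbitrary Hermitian observables along a lazy time-inhomogeneous walk obey the matrix Chernoff bounds for independent sums, with the exponent scaled by this constant, and nonlinear matrix functions are sub-Gaussian. As an application we prove a matrix version of the sharp permanent inequality of Bristiel and Caputo, and a matrix Bernstein inequality for random permutations with an asymptotically optimal constant.
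\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Chernoff, Bennett and Bernstein inequalities for independent Hermitian random matrices $Z_1,\dots,Z_n$ all follow from one estimate of Tropp~\cite{Tropp12}:
\begin{equation}\label{eq:tropp}
\E\tr\exp\Big(\sum_{t=1}^n Z_t\Big)\le \tr\exp\Big(\sum_{t=1}^n\log\E e^{Z_t}\Big).
\end{equation}
For summands generated by a Markov chain, tail bounds are available under a spectral gap~\cite{GLSS,NSW}. Zanetti~\cite{Zanetti} recently treated time-inhomogeneous chains, under either positive Ollivier curvature or an inhomogeneous spectral gap. Both hypotheses say that a linear operator contracts a seminorm, and both extend from scalar to matrix-valued functions automatically. In return, the resulting bounds depend on the largest oscillation of the observables rather than on their distribution.

In the scalar theory, the hypothesis that removes this dependence is the logarithmic Sobolev inequality. It also gives sub-Gaussian tails for nonlinear functions. However, it is a nonlinear inequality, and no general method is known for extending it to matrices without loss. Huang and Tropp~\cite{HT} single this out as the main obstacle to proving matrix concentration through functional inequalities. They work instead with the stronger Bakry--\'Emery criterion.

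We remove the obstacle for conjugation-invariant walks on finite groups. Informally, let $\Gamma$ be any finite group, let $X_0$ be uniform, and let $X_t=X_{t-1}S_t$. Suppose the steps $S_t$ are independent, lazy, of order at most $r$, and have conjugation-invariant laws, which may change arbitrarily with $t$. For an abelian group the invariance is no restriction. Set
\[
\alpha_t=\min_{N}\frac{\Pbb(S_t\notin N)}{\log[\Gamma:N]},\qquad w_t=\frac{\alpha_t}{8r^2},
\]
where $N$ ranges over the proper normal subgroups of $\Gamma$, and suppose $\alpha_t>0$. For all Hermitian-valued observables $F_t$, of any dimension, we prove
\begin{equation}\label{eq:informal}
\E\tr\exp\Big(\sum_{t=1}^n F_t(X_t)\Big)\le \tr\exp\Big(\sum_{t=1}^n w_t\log\E e^{F_t(X_t)/w_t}\Big).
\end{equation}
Compared with \eqref{eq:tropp}, step $t$ counts as a fraction $w_t$ of an independent sample. Like curvature, $\alpha_t$ depends on one kernel only. For bounded $r$ it equals the scalar log-Sobolev constant of that kernel up to a constant factor, and the weights in \eqref{eq:informal} have the best possible order even for scalars. The same constant governs the concentration of nonlinear matrix functions, with the variance proxy of~\cite{HT}.

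These results come from an exact theorem. Let $H$ be a random subgroup with a conjugation-invariant law, and let $P_H$ average a function over the cosets of $H$. For every function $G$ with positive semidefinite values, we show that the matrix entropy satisfies
\begin{equation}\label{eq:informal2}
\E\Ent(P_HG)\le(1-\gamma)\Ent(G),\qquad \gamma=\min_N\frac{\E\log[HN:N]}{\log[\Gamma:N]}.
\end{equation}
Equality holds for the indicator of a minimising $N$. For a simple group, for instance, $\gamma=\E\log|H|/\log|\Gamma|$.

To prove \eqref{eq:informal2} we view $G$ as a quantum system that carries information about a uniform element of $\Gamma$. From two independent copies we build two new systems, one carrying information about the product $X_1X_2$ and the other about $X_2$ given the product. This is the transform behind polar codes~\cite{Arikan}. Cosets of a non-normal subgroup do not multiply, but they do once the subgroup used for $X_1$ is conjugated by $X_2$, and this leaves its law unchanged. It follows that the transform cannot reduce the average violation of \eqref{eq:informal2}. A suitably chosen near-maximal violation is then almost a fixed point of the transform. We show that such a system reveals, in the limit, exactly the coset of a normal subgroup. For such a system the inequality holds by the definition of $\gamma$.

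Our results fall short of the general problem. We do not know whether a scalar log-Sobolev inequality implies its matrix counterpart, up to a universal constant, for an arbitrary Markov chain; the proof uses the group law in an essential way. For steps of large order, our bounds can also be far from the scalar log-Sobolev constant.

We end with an application to sums $\sum_iA_{i,\pi(i)}$ indexed by a uniform permutation of $n$ points. They satisfy the matrix Bernstein inequality for independent sums with the exponent divided by $n\log n/\log n!$, a factor that tends to $1$.

\medskip
\textbf{Additional related work.}
Matrix entropy inequalities are known for product measures~\cite{ChenTropp} and, by recent work of Ercan~\cite{Ercan}, for Lorentzian distributions. Their relation to concentration was developed by Gao, Junge and LaRacuente~\cite{GJL}. For general reversible chains, Gao, Junge, LaRacuente and Li~\cite{GJLL} bound the matrix entropy decay rate below by a constant over the uniform mixing time. On a group this can be smaller than the log-Sobolev constant by a factor of order $\log\log|\Gamma|$, as happens on the hypercube.

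Scalar log-Sobolev constants of conjugation-invariant walks have been studied case by case, for example for transpositions~\cite{LeeYau} and transvections~\cite{Wang}. Bristiel and Caputo~\cite{BC} proved the scalar case of \eqref{eq:informal2} for shuffles of a uniformly chosen block in the symmetric group. Scalar Brascamp--Lieb constants for homomorphisms of finite groups are attained at subgroups~\cite{Christ,BJ}, and De Palma and Trevisan~\cite{DPT} proved Brascamp--Lieb inequalities with quantum side information for bosonic systems.

The use of two independent copies to identify extremisers appears in the work of Geng and Nair~\cite{GN}, and in a related form in~\cite{GGMT}. Nasser and Renes~\cite{NR} proved that quantum channels with inputs in a finite abelian group polarise to quotient maps. Lemma~\ref{lem:rigid} below is a nonabelian counterpart of the rigidity underlying their result.

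\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Logarithms are natural. We write $\Herm$ for the $m\times m$ Hermitian matrices and $\preceq$ for the semidefinite order. For $A\succeq0$ let $\varphi(A)=\tr A\log A$, a convex function of $A$. For positive definite $A,B$ let
\[
D(A\|B)=\tr(A\log A-A\log B-A+B),\qquad
\JS(A,B)=\frac{\varphi(A)+\varphi(B)}2-\varphi\Big(\frac{A+B}2\Big).
\]
The relative entropy $D$ is nonnegative and jointly convex. So is the Jensen--Shannon divergence $\JS$, because it is the average of $D(A\|M)$ and $D(B\|M)$ with $M=(A+B)/2$.

The \emph{matrix entropy} of a random matrix $G\succeq0$ on a finite probability space is
\[
\Ent(G)=\E\varphi(G)-\varphi(\E G).
\]
It is nonnegative, additive over direct sums, and satisfies $\Ent(cG)=c\Ent(G)$ for $c\ge0$. It is continuous, so we may assume $G\succ0$ whenever $D$ is used. For any $\sigma$-algebra $\mathcal A$,
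\begin{equation}\label{eq:chain}
\Ent(G)-\Ent(\E[G\mid\mathcal A])=\E D\big(G\,\|\,\E[G\mid\mathcal A]\big).
\end{equation}

Throughout, $\Gamma$ is a nontrivial finite group with identity $e$, and $X$ is uniform on $\Gamma$. For a function $G$ on $\Gamma$, the symbols $\E G$ and $\Ent(G)$ refer to $G(X)$. For $g\in\Gamma$ and a subgroup $H$, put
\[
R_gG(x)=G(xg),\qquad P_HG(x)=\frac1{|H|}\sum_{h\in H}G(xh).
\]
Thus $P_HG(X)=\E[G(X)\mid XH]$. The walk with step $S$ has kernel $P=\E R_S$, and $S$ is always taken independent of $X$.

\subsection{Proof outline and preliminary results}
For a random matrix $Z\in\Herm$ and $s>0$, Markov's inequality gives
\begin{equation}\label{eq:markov}
\Pbb(\lmax(Z)\ge u)\le e^{-su}\,\E\tr e^{sZ}.
\end{equation}
Two lemmas reduce the right-hand side to entropy inequalities. The first handles sums. It is a matrix form of the duality of Carlen and Cordero-Erausquin~\cite{CCE}; see also~\cite{BSW,Ercan}.

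\begin{lemma}\label{lem:dual}
Let $\mathcal A_1,\dots,\mathcal A_k$ be $\sigma$-algebras on a finite probability space, and let $w_1,\dots,w_k>0$. Suppose that every random $m\times m$ matrix $G\succ0$ satisfies
\[
\sum_iw_i\Ent(\E[G\mid\mathcal A_i])\le\Ent(G)+\beta\tr\E G .
\]
Then, for every fixed $A\in\Herm$ and all $\mathcal A_i$-measurable $F_i\in\Herm$,
\[
\E\tr\exp\Big(A+\sum_iF_i\Big)\le e^\beta\tr\exp\Big(A+\sum_iw_i\log\E e^{F_i/w_i}\Big).
\]
\end{lemma}

The second handles nonlinear functions. It is the transport argument of~\cite{GJL}, in the form given by Ercan~\cite{Ercan} for finite reversible chains. Suppose $S$ and $S^{-1}$ have the same law, and define the entropy production and the local variance by
\[
\cI(G)=\E\tr\big[(G-PG)\log G\big],\qquad
\mathcal VF(x)=\tfrac12\,\E\big(F(xS)-F(x)\big)^2 .
\]

\begin{lemma}\label{lem:transport}
Suppose $\lambda>0$ and $\cI(G)\ge\lambda\Ent(G)$ for all positive definite $G\colon\Gamma\to\Herm$. Let $F\colon\Gamma\to\Herm$ satisfy $\mathcal VF(x)\preceq V$ for all $x$. Then, for every $\varepsilon>0$,
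\begin{equation}\label{eq:subg}
\Pbb\big(\lmax(F(X)-\E F)\ge\varepsilon\big)\le m\exp\Big(-\frac{\lambda\varepsilon^2}{4\|V\|_\op}\Big).
\end{equation}
\end{lemma}

The work lies in proving the entropy inequalities. We do so in two regimes:
\begin{enumerate}[(A)]
\item updates along subgroups, where we obtain exact constants (Section~\ref{sec:A});
\item steps of bounded order, which we compare with the cyclic subgroups they generate (Section~\ref{sec:B}).
\end{enumerate}

\section{Main results}

\subsection{Regime (A): Updates along subgroups}\label{sec:A}
Fix subgroups $H_1,\dots,H_k$ of $\Gamma$, not necessarily distinct or normal, and weights $w_1,\dots,w_k>0$.

\begin{assumption}[Invariant weights]\label{ass:weights}
For a subgroup $H$, the total weight $\sum_{i:H_i=H}w_i$ depends only on the conjugacy class of $H$.
\end{assumption}

Define
\[
\beta=\max_{N\trianglelefteq\Gamma}\Big\{\sum_{i=1}^kw_i\log[\Gamma:H_iN]-\log[\Gamma:N]\Big\}.
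\]
The choice $N=\Gamma$ shows that $\beta\ge0$. The next theorem is the main result of the paper.

\begin{theorem}\label{thm:BL}
Suppose Assumption~\ref{ass:weights} holds. For every $m$ and every positive semidefinite $G\colon\Gamma\to\Herm$,
\begin{equation}\label{eq:BLent}
\sum_{i=1}^kw_i\Ent(P_{H_i}G)\le\Ent(G)+\beta\tr\E G.
\end{equation}
Consequently, if $A\in\Herm$ and each $F_i\colon\Gamma\to\Herm$ is constant on the cosets $xH_i$, then
\begin{equation}\label{eq:BLtr}
\E\tr\exp\Big(A+\sum_{i=1}^kF_i(X)\Big)\le e^{\beta}\,\tr\exp\Big(A+\sum_{i=1}^kw_i\log\E e^{F_i(X)/w_i}\Big).
\end{equation}
In both inequalities $\beta$ is optimal already for $m=1$.
\end{theorem}

We now apply this to Markov chains. Given a random subgroup $H$, consider the walk whose step is a uniform element of $H$. Its kernel is $P=\E P_H$.

\begin{definition}[Index ratio]
The \emph{index ratio} of random subgroups $H_1,\dots,H_n$ is
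\[
\gamma(H_1,\dots,H_n)=\min_{N\trianglelefteq\Gamma,\ N\ne\Gamma}\ \frac{\sum_{t=1}^n\E\log[H_tN:N]}{\log[\Gamma:N]}.
\]
\end{definition}

\begin{corollary}\label{cor:A}
Let $H,H_1,\dots,H_n$ be random subgroups with conjugation-invariant laws, and let $G\colon\Gamma\to\Herm$ be positive semidefinite.
\begin{enumerate}[(i)]
\item We have $\E\Ent(P_HG)\le(1-\gamma(H))\Ent(G)$. The constant is optimal for every $m$.
\item With $P_t=\E P_{H_t}$,
\[
\Ent(P_n\cdots P_1G)\le\min\Big\{\prod_{t=1}^n(1-\gamma(H_t)),\ \frac1{1+\gamma(H_1,\dots,H_n)}\Big\}\Ent(G).
\]
\item If $\gamma(H)>0$ and $S$ is uniform in $H$, then \eqref{eq:subg} holds with $\lambda=\gamma(H)$ whenever $\mathcal VF\preceq V$.
\end{enumerate}
\end{corollary}

The second bound in (ii) is useful when no single kernel is irreducible, as in a systematic scan.

\begin{remark}
Invariance cannot be dropped. If $H$ is a fixed nontrivial proper subgroup of a simple group, then $\gamma(H)>0$, while $P_H$ fixes $\one_H$.
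\end{remark}

\begin{remark}
Let $U$ be a unitary representation of $\Gamma$, let $\rho$ be a density matrix, and write $\rho_H=|H|^{-1}\sum_{h\in H}U_h\rho U_h^*$. Applying (i) to $G(x)=U_x\rho U_x^*$ gives $\E D(\rho_H\|\rho_\Gamma)\le(1-\gamma(H))D(\rho\|\rho_\Gamma)$, with the same constant in every representation.
\end{remark}

\subsection{Regime (B): Steps of bounded order}\label{sec:B}
Here the steps need not be uniform on subgroups.

\begin{assumption}[Invariant steps of bounded order]\label{ass:steps}
The step $S$ has the same law as $gSg^{-1}$ for every $g\in\Gamma$, and its order is almost surely at most $r$.
\end{assumption}

\begin{definition}[Escape rate]
The \emph{escape rate} of a step $S$ is
\[
\alpha(S)=\min_{N\trianglelefteq\Gamma,\ N\ne\Gamma}\frac{\Pbb(S\notin N)}{\log[\Gamma:N]}.
\]
\end{definition}

Recall that the scalar log-Sobolev constant $\alpha_{\mathrm{LS}}(S)$ is the largest $a$ such that $a\Ent(f^2)\le\frac12\E(f(X)-f(XS))^2$ for all real $f$. For matrices we measure the energy by
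\[
\cJ_S(G)=\E\JS\big(G(X),G(XS)\big).
\]
For scalar $G$ this is the form used in~\cite{BC}, and it is comparable to the Dirichlet form of $\sqrt G$.

\begin{theorem}\label{thm:LSI}
Suppose Assumption~\ref{ass:steps} holds, and write $\alpha=\alpha(S)$. For every $m$ and every positive semidefinite $G\colon\Gamma\to\Herm$,
\begin{equation}\label{eq:LSI}
\cJ_S(G)\ge\frac{\alpha}{2r^2}\Ent(G).
\end{equation}
Moreover, $\alpha/(2r^2)\le\alpha_{\mathrm{LS}}(S)\le\alpha$. If in addition $\alpha>0$ and $S^{-1}$ has the same law as $S$, then every $F\colon\Gamma\to\Herm$ with $\mathcal VF\preceq V$ satisfies
\[
\Pbb\big(\lmax(F(X)-\E F)\ge\varepsilon\big)
\le m\exp\Big(-\frac{\alpha\,\varepsilon^2}{4r^2\|V\|_\op}\Big)
\le m\exp\Big(-\frac{\alpha_{\mathrm{LS}}(S)\,\varepsilon^2}{4r^2\|V\|_\op}\Big).
\]
\end{theorem}

Next let $X_t=X_{t-1}S_t$, where $X_0,S_1,S_2,\dots$ are independent. Let $X_0$ have law $\mu_0$, with density $f_0$ relative to the uniform law, and put $\|f_0\|_2=(\E f_0(X)^2)^{1/2}$.

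\begin{assumption}[Laziness]\label{ass:lazy}
For all $t$, $\Pbb(S_t=e)\ge1/2$.
\end{assumption}

\begin{theorem}\label{thm:path}
Suppose every $S_t$ satisfies Assumption~\ref{ass:steps}, and Assumption~\ref{ass:lazy} holds. Let $0<w_t\le\alpha(S_t)/(8r^2)$. For all $A\in\Herm$ and $F_1,\dots,F_n\colon\Gamma\to\Herm$,
\begin{equation}\label{eq:path}
\E_{\mu_0}\tr\exp\Big(A+\sum_{t=1}^nF_t(X_t)\Big)\le\|f_0\|_2\,\tr\exp\Big(A+\sum_{t=1}^nw_t\log\E e^{F_t(X)/w_t}\Big).
\end{equation}
In particular, if $w_t=w$ for all $t$, then for every $u$,
\begin{equation}\label{eq:tail}
\Pbb_{\mu_0}\Big(\lmax\Big(\sum_{t=1}^nF_t(X_t)\Big)\ge u\Big)\le m\|f_0\|_2\,e^{-w\Lambda(u)},
\end{equation}
where $\Lambda(u)=\sup_{s>0}\big\{su-\lmax\big(\sum_t\log\E e^{sF_t(X)}\big)\big\}$.
\end{theorem}

The function $\Lambda$ is the exponent that \eqref{eq:tropp} gives for independent uniform samples, so every standard estimate for it applies. For example, suppose $\E F_t=0$ and $\E F_t^j\preceq\frac12j!\,R^{j-2}V_t$ for all $j\ge2$, and let $v=\|\sum_tV_t\|_\op$. Then $\log\E e^{sF_t}\preceq s^2V_t/(2-2sR)$ for $0<s<1/R$, and $s=u/(v+Ru)$ gives
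\[
\Lambda(u)\ge\frac{u^2}{2(v+Ru)}\qquad(u>0).
\]
The maximum, the oscillation and the Lipschitz constant of $F_t$ play no role.

\section{Proofs}

\subsection{Preliminary results}
We use the Gibbs variational inequality $\tr\sigma K-\varphi(\sigma)\le\log\tr e^K$, valid for $K\in\Herm$ and $\sigma\succeq0$ of trace one.

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Let $z=\E\tr\exp(A+\sum_iF_i)$ and $G=z^{-1}\exp(A+\sum_iF_i)$. Put $\sigma=\E G$ and $G_i=\E[G\mid\mathcal A_i]$. Then $\tr\sigma=1$, and computing $\E\varphi(G)$ gives
\begin{equation}\label{eq:gibbs}
\log z=\tr\sigma A+\sum_i\E\tr G_iF_i-\Ent(G)-\varphi(\sigma).
\end{equation}
By joint convexity, $\E D(G_i\|e^{F_i/w_i})\ge D(\sigma\|\E e^{F_i/w_i})$. This rearranges to
\[
\E\tr G_iF_i\le w_i\Ent(G_i)+w_i\tr\big[\sigma\log\E e^{F_i/w_i}\big].
\]
Substituting in \eqref{eq:gibbs} and using the hypothesis,
\[
\log z\le\beta+\tr\Big[\sigma\Big(A+\sum_iw_i\log\E e^{F_i/w_i}\Big)\Big]-\varphi(\sigma).
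\]
The Gibbs inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
We may assume $\E F=0$. Fix $s>0$, and set $z=\E\tr e^{sF}$, $G=e^{sF}/z$ and $\sigma=\E G$. Let $G_\tau=e^{\tau(P-I)}G$ and $h(\tau)=\Ent(G_\tau)$. Then $-h'=\cI(G_\tau)\ge\lambda h$, so $G_\tau\to\sigma$.

Write $\nabla F=F(XS)-F(X)$. The pair $(X,XS)$ is exchangeable, so
\[
\cI(G_\tau)=\tfrac12\E\tr[\nabla G_\tau\,\nabla\log G_\tau],\qquad
\frac d{d\tau}\E\tr FG_\tau=-\tfrac12\E\tr[\nabla F\,\nabla G_\tau].
\]
By Lemma~\ref{lem:CS}, the Cauchy--Schwarz inequality and exchangeability again,
\[
\Big|\frac d{d\tau}\E\tr FG_\tau\Big|^2\le\cI(G_\tau)\,\E\tr[G_\tau\,\mathcal VF]\le\cI(G_\tau)\|V\|_\op .
\]
While $h>0$ we have $\sqrt{\cI(G_\tau)}\le-h'/\sqrt{\lambda h}$. Integrating over $\tau\ge0$,
\[
s\,\E\tr FG\le2s\sqrt{\|V\|_\op\Ent(G)/\lambda}\le\Ent(G)+s^2\|V\|_\op/\lambda .
\]
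As in \eqref{eq:gibbs}, $\log z=s\,\E\tr FG-\Ent(G)-\varphi(\sigma)\le s^2\|V\|_\op/\lambda+\log m$. Now apply \eqref{eq:markov} with $s=\lambda\varepsilon/(2\|V\|_\op)$.
\end{proof}

\subsection{Regime (A): Proof of Theorem~\ref{thm:BL}}
Call a positive semidefinite function $G$ on $\Gamma$ an \emph{ensemble} if $\tr G(x)=1$ for all $x$. Its dimension is finite but otherwise arbitrary. We think of a quantum register $B$ prepared in the state $G(X)$. For any function $Y$ of $X$, the quantum mutual information is $I(Y;B)=\Ent(\E[G(X)\mid Y])$. We write
\[
\chi(G)=I(X;B)=\Ent(G),\qquad \chi_H(G)=I(XH;B)=\Ent(P_HG).
\]
These numbers lie in $[0,\log|\Gamma|]$. The facts from quantum information theory that we need are listed in Appendix~\ref{app:aux}.

Let $X_1,X_2$ be independent and uniform, let $B_1B_2$ be in the state $G(X_1)\otimes G(X_2)$, and put $Z=X_1X_2$. Then $Z$ is uniform and independent of $X_2$. Define two new ensembles by
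\[
G^-(z)=\frac1{|\Gamma|}\sum_{x\in\Gamma}G(zx^{-1})\otimes G(x),\qquad
G^+(x)=\frac1{|\Gamma|}\bigoplus_{z\in\Gamma}G(zx^{-1})\otimes G(x).
\]
The first is the state of $B_1B_2$ given $Z=z$. The second is the state of $ZB_1B_2$ given $X_2=x$. Set
\[
\delta(G)=I(X_2;B_1\mid B_2Z)\ge0 .
\]
We first show that this transform conserves the total information and, on average, does not decrease the information about cosets.

\begin{lemma}\label{lem:split}
Every ensemble $G$ satisfies $\chi(G^\pm)=\chi(G)\pm\delta(G)$. For every subgroup $H$,
\begin{equation}\label{eq:split}
\chi_H(G^-)+\chi_H(G^+)\ge\chi_H(G)+\frac1{|\Gamma|}\sum_{x\in\Gamma}\chi_{xHx^{-1}}(G).
\end{equation}
\end{lemma}

\begin{proof}
Since $Z$ is independent of $X_2B_2$, the chain rule gives
\[
\chi(G^+)=I(X_2;B_1B_2\mid Z)=I(X_2;B_2)+I(X_2;B_1\mid B_2Z)=\chi(G)+\delta(G).
\]
Also $\chi(G^-)+\chi(G^+)=I(Z,X_2;B_1B_2)=I(X_1,X_2;B_1B_2)=2\chi(G)$. This proves the first claim.

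For the second, let
\[
H'=X_2HX_2^{-1},\qquad Y_1=X_1H',\qquad Y_2=X_2H.
\]
The subgroup $H'$ depends on $X_2$ only through $Y_2$. Hence, given $(Y_1,Y_2)$, the elements $X_1$ and $X_2$ are independent and uniform on $Y_1$ and $Y_2$. The conditional state of $B_1B_2$ is therefore $P_{H'}G(X_1)\otimes P_HG(X_2)$. The function $\varphi$ is additive on tensor products of states, and $H'$ is independent of $X_1$, so
\[
I(Y_1,Y_2;B_1B_2)=\E\chi_{H'}(G)+\chi_H(G).
\]
This is the right-hand side of \eqref{eq:split}.

As subsets of $\Gamma$, we have $Y_1Y_2=ZH$ and $(ZH)Y_2^{-1}=Y_1$. So the pairs $(Y_1,Y_2)$ and $(ZH,Y_2)$ determine each other. By the chain rule and data processing,
\begin{align*}
I(Y_1,Y_2;B_1B_2)&=I(ZH;B_1B_2)+I(Y_2;B_1B_2\mid ZH)\\
&\le I(ZH;B_1B_2)+I(Y_2;ZB_1B_2)=\chi_H(G^-)+\chi_H(G^+).\qedhere
\end{align*}
\end{proof}

Next we describe the ensembles that the transform almost fixes. Their dimensions may be unbounded, so every estimate must be dimension-free.

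\begin{lemma}\label{lem:rigid}
Let $G_1,G_2,\dots$ be ensembles with $\delta(G_n)\to0$. There are a normal subgroup $N$ and a subsequence along which
\[
\chi_H(G_n)\longrightarrow\log[\Gamma:HN]\qquad\text{for every subgroup }H.
\]
\end{lemma}

\begin{proof}
Pass to a subsequence along which the fidelities converge:
\[
f(x,y)=\lim_n\Fid(G_n(x),G_n(y))\in[0,1]\qquad(x,y\in\Gamma).
\]
By Lemma~\ref{lem:qi}(a), $f(x,y)=1$ if and only if $\|G_n(x)-G_n(y)\|_1\to0$. In particular, $f(x,y)=1$ defines an equivalence relation.

\emph{A dichotomy for $f$.} Fix $z\in\Gamma$. Given $Z=z$, the joint state of $X_2B_1B_2$ is
\[
\omega_{n,z}=\frac1{|\Gamma|}\bigoplus_{x}G_n(zx^{-1})\otimes G_n(x).
\]
The number $\delta(G_n)$ is the average over $z$ of the nonnegative numbers $I(X_2;B_1\mid B_2)_{\omega_{n,z}}$, so each of these tends to zero. By Lemma~\ref{lem:qi}(b), there are channels $\mathcal R_n$ from $B_2$ to $B_1B_2$ for which the fidelity between $\omega_{n,z}$ and $|\Gamma|^{-1}\bigoplus_x\mathcal R_n(G_n(x))$ tends to one. This fidelity is the average of the fidelities of the blocks. Hence
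\[
\Fid\big(G_n(zx^{-1})\otimes G_n(x),\ \mathcal R_n(G_n(x))\big)\longrightarrow1\qquad\text{for every }x.
\]
Fidelity cannot decrease under $\mathcal R_n$, is multiplicative under tensor products, and has a metric as its arccosine. In the limit we obtain
\[
f(x,y)\le f(zx^{-1},zy^{-1})\,f(x,y).
\]
Since $z$ was arbitrary, we may write $g=zx^{-1}$ and conclude that
\begin{equation}\label{eq:dich}
f(x,y)>0\quad\Longrightarrow\quad f(g,gxy^{-1})=1\ \text{ for all }g\in\Gamma.
\end{equation}

\emph{The normal subgroup.} Let $N=\{h\in\Gamma: f(g,gh)=1\text{ for all }g\}$. By transitivity, $N$ is closed under products, so it is a subgroup. Statement \eqref{eq:dich} says that $f(x,y)>0$ implies $xy^{-1}\in N$. If $h\in N$ and $g\in\Gamma$, then $f(gh,g)=1$, and therefore $ghg^{-1}\in N$. Thus $N$ is normal, and
\[
f(x,y)=\begin{cases}1&\text{if }xN=yN,\\0&\text{otherwise.}\end{cases}
\]

\emph{The limit of the information.} Choose a representative of each coset of $N$, and let $G_n'(x)$ be the value of $G_n$ at the representative of $xN$. Then $\max_x\|G_n(x)-G_n'(x)\|_1\to0$. By Lemma~\ref{lem:qi}(c), $\chi_H(G_n)-\chi_H(G_n')\to0$.

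The state $G_n'(X)$ depends only on $XN$. Data processing gives
\[
\chi_H(G_n')\le I(XH;XN)=\log\frac{|\Gamma|\,|H\cap N|}{|H|\,|N|}=\log[\Gamma:HN].
\]
Conversely, the states attached to different cosets have fidelity tending to zero. By Lemma~\ref{lem:qi}(d), some measurement of $G_n'(X)$ recovers $XN$, and hence $XHN$, with error probability tending to zero. The coset $XHN$ is a function of $XH$ and is uniform on $[\Gamma:HN]$ values. Data processing and Fano's inequality give $\liminf_n\chi_H(G_n')\ge\log[\Gamma:HN]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BL}]
We first reduce \eqref{eq:BLent} to ensembles. Given $G$ with $c=\tr\E G>0$, let
\[
\widetilde G(x)=\frac1{c|\Gamma|}\bigoplus_{g\in\Gamma}G(gx).
\]
This is an ensemble. Left translations preserve entropy and commute with every $P_H$, so $\Ent(P_H\widetilde G)=\Ent(P_HG)/c$ for all $H$, including the trivial subgroup. It therefore suffices to show that
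\[
\Psi(G)=\sum_iw_i\chi_{H_i}(G)-\chi(G)
\]
is at most $\beta$ on ensembles. The functional $\Psi$ is bounded uniformly in the dimension. Lemma~\ref{lem:split} and Assumption~\ref{ass:weights} give
\[
\Psi(G^-)+\Psi(G^+)\ge2\Psi(G).
\]

For $n\ge1$, let $M_n$ be the supremum of $\Psi+\chi^2/n$ over ensembles of all dimensions. Choose $G_n$ at which this functional is at least $M_n-n^{-2}$. Averaging its values at $G_n^-$ and $G_n^+$, and using $\chi(G_n^\pm)=\chi(G_n)\pm\delta(G_n)$, we get
\[
M_n\ge\Psi(G_n)+\frac{\chi(G_n)^2+\delta(G_n)^2}n\ge M_n-\frac1{n^2}+\frac{\delta(G_n)^2}n .
\]
Hence $\delta(G_n)^2\le1/n$. Since $\chi$ is bounded, we also have $\Psi(G_n)\to\sup\Psi$. Lemma~\ref{lem:rigid} now provides a normal subgroup $N$ with
\[
\sup\Psi=\sum_iw_i\log[\Gamma:H_iN]-\log[\Gamma:N]\le\beta .
\]
This proves \eqref{eq:BLent}, and \eqref{eq:BLtr} follows from Lemma~\ref{lem:dual}.

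For optimality, let $N$ attain $\beta$ and take $G=[\Gamma:N]\one_N$. Then $P_HG=[\Gamma:HN]\one_{HN}$ has entropy $\log[\Gamma:HN]$, so \eqref{eq:BLent} is an equality. In \eqref{eq:BLtr}, take $A=0$ and let $e^{F_i}$ decrease to $\one_{H_iN}$. The left-hand side stays at least $[\Gamma:N]^{-1}$, while the trace on the right tends to $\prod_i[\Gamma:H_iN]^{-w_i}$. So $e^\beta$ cannot be lowered.
\end{proof}

\subsection{Regime (A): Consequences for the chain}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
(i) Let $\theta>1-\gamma(H)$, and give each possible value $K$ of $H$ the weight $\Pbb(H=K)/\theta$. For every normal $N$,
\[
\E\log[\Gamma:HN]=\log[\Gamma:N]-\E\log[HN:N]\le\theta\log[\Gamma:N].
\]
So $\beta=0$, and \eqref{eq:BLent} gives $\E\Ent(P_HG)\le\theta\Ent(G)$. Let $\theta$ decrease to $1-\gamma(H)$. Equality holds for $G=\one_NI_m$, where $N$ attains $\gamma(H)$.

(ii) By convexity of $\varphi$, $\Ent(P_tG)\le\E\Ent(P_{H_t}G)$. The product bound now follows from (i). For the other bound, let $G_0=G$, $G_t=P_tG_{t-1}$ and $Q=P_n\cdots P_t$. Each of these kernels has a conjugation-invariant step, so $Q$ commutes with every right translation, and hence with $P_{H_t}$. By \eqref{eq:chain} and joint convexity,
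\begin{align*}
\Ent(G_{t-1})-\Ent(G_t)&\ge\E D(G_{t-1}\|P_{H_t}G_{t-1})\\
&\ge\E D(QG_{t-1}\|QP_{H_t}G_{t-1})=\Ent(G_n)-\E\Ent(P_{H_t}G_n).
\end{align*}
Sum over $t$, and apply (i) to the uniform mixture of the laws of $H_1,\dots,H_n$. This gives $\Ent(G)-\Ent(G_n)\ge\gamma(H_1,\dots,H_n)\Ent(G_n)$.

(iii) The step has the same law as its inverse. Convexity of $\varphi$ gives $\cI(G)\ge\Ent(G)-\Ent(PG)$, which is at least $\gamma(H)\Ent(G)$ by (ii). Apply Lemma~\ref{lem:transport}.
\end{proof}

\subsection{Regime (B)}
The link between the two regimes is a comparison between one step and the subgroup it generates.

\begin{lemma}\label{lem:cyclic}
If $s\in\Gamma$ has order $k$, then
\[
\tfrac34\big(\Ent(G)-\Ent(P_{\langle s\rangle}G)\big)\le k^2\cJ_s(G).
\]
\end{lemma}

\begin{proof}
Let $T=(I+R_s)/2$, so that $\cJ_s(G)=\Ent(G)-\Ent(TG)$. Joint convexity of $\JS$ and invariance of the uniform law give $\cJ_s(TG)\le\cJ_s(G)$. Telescoping,
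\[
\Ent(G)-\Ent(T^{k^2}G)\le k^2\cJ_s(G).
\]
Write $T^{k^2}=\sum_{j=0}^{k-1}p_jR_s^j$. By Fourier inversion on $\mathbb Z/k\mathbb Z$, and since $\cos u\le e^{-u^2/2}$ for $|u|\le\pi/2$,
\[
|kp_j-1|\le\sum_{l=1}^{k-1}|\cos(\pi l/k)|^{k^2}\le2\sum_{l\ge1}e^{-\pi^2l^2/2}<\frac14 .
\]
Therefore $T^{k^2}=\frac34P_{\langle s\rangle}+\frac14Q$, where $Q$ is an average of translations. Convexity of $\varphi$ gives $\Ent(T^{k^2}G)\le\frac34\Ent(P_{\langle s\rangle}G)+\frac14\Ent(G)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LSI}]
The random subgroup $H=\langle S\rangle$ has a conjugation-invariant law. If $S\notin N$, then $[HN:N]\ge2$, so $\gamma(H)\ge\alpha\log2$. By Lemma~\ref{lem:cyclic} and Corollary~\ref{cor:A}(i),
\[
r^2\cJ_S(G)\ge\tfrac34\big(\Ent(G)-\E\Ent(P_HG)\big)\ge\tfrac34(\log 2)\,\alpha\Ent(G)\ge\tfrac12\alpha\Ent(G).
\]
This is \eqref{eq:LSI}. The two-point log-Sobolev inequality~\cite{DSC} states that $\JS(a^2,b^2)\le(a-b)^2/2$ for real $a,b$. So \eqref{eq:LSI} implies $\alpha_{\mathrm{LS}}(S)\ge\alpha/(2r^2)$. For $f=\one_N$ we have
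\[
\Ent(f^2)=\frac{\log[\Gamma:N]}{[\Gamma:N]},\qquad \tfrac12\E(f(X)-f(XS))^2=\frac{\Pbb(S\notin N)}{[\Gamma:N]},
\]
which gives $\alpha_{\mathrm{LS}}(S)\le\alpha$.

Finally, suppose $S^{-1}$ has the same law as $S$. By Lemma~\ref{lem:JS} and \eqref{eq:LSI},
\[
\cI(G)=\E D\big(G(X)\|G(XS)\big)\ge2\cJ_S(G)\ge\frac{\alpha}{r^2}\Ent(G).
\]
Lemma~\ref{lem:transport} gives the tail bound.
\end{proof}

For Theorem~\ref{thm:path} we apply Lemma~\ref{lem:dual} on the space of trajectories. A matrix density on this space pays for each time step twice, once when the trajectory is read forwards and once when it is read backwards. The two costs together dominate the energy of its marginal at that time.

\begin{proof}[Proof of Theorem~\ref{thm:path}]
First let $X_0$ be uniform, so that every $X_t$ is uniform. Let $G\succ0$ be a function of $(X_0,\dots,X_n)$, and define
\[
U_t(X_t)=\E[G\mid X_t],\qquad W_t=\E[G\mid X_{t-1},X_t],\qquad L_t=\E[G\mid X_0,\dots,X_t].
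\]
Put $E_t=\Ent(U_t)$ and
\[
c_t=\E D\big(W_t\|U_{t-1}(X_{t-1})\big),\qquad c_t'=\E D\big(W_t\|U_t(X_t)\big).
\]
By the Markov property, $\E[L_{t-1}\mid X_{t-1},X_t]=U_{t-1}(X_{t-1})$. Also $\E[L_t\mid X_{t-1},X_t]=W_t$. Joint convexity gives $\E D(L_t\|L_{t-1})\ge c_t$. Summing with \eqref{eq:chain},
\[
E_0+\sum_{t=1}^nc_t\le\Ent(G).
\]
Identity \eqref{eq:chain} also gives $E_{t-1}+c_t=\Ent(W_t)=E_t+c_t'$. Hence $\sum_tc_t'=E_0-E_n+\sum_tc_t\le\Ent(G)$, and therefore
\begin{equation}\label{eq:both}
E_0+\sum_{t=1}^n(c_t+c_t')\le2\Ent(G).
\end{equation}

Fix $t$. Let $q$ be the law of $S_t$, and put $j(s)=\E\JS(U_{t-1}(X),U_t(Xs))$. By Lemma~\ref{lem:JS},
\[
c_t+c_t'\ge\sum_sq(s)j(s).
\]
The triangle inequality for $\sqrt{\JS}$, applied through the point $U_{t-1}(X)$, gives $\cJ_s(U_t)\le2j(e)+2j(s)$. We have $\cJ_e=0$, and $1-q(e)\le q(e)$ by laziness. So
\[
\cJ_{S_t}(U_t)\le2(1-q(e))j(e)+2\sum_{s\ne e}q(s)j(s)\le2(c_t+c_t').
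\]
By \eqref{eq:LSI}, $c_t+c_t'\ge\alpha(S_t)E_t/(4r^2)\ge2w_tE_t$. Substituting in \eqref{eq:both},
\[
\tfrac12E_0+\sum_{t=1}^nw_tE_t\le\Ent(G).
\]

Apply Lemma~\ref{lem:dual} with $\beta=0$, adding the observable $F_0=\log(f_0+\eta)\,I_m$ with weight $1/2$. Letting $\eta\downarrow0$ gives \eqref{eq:path}. For \eqref{eq:tail}, apply \eqref{eq:path} to $wsF_t$ with $A=0$, use \eqref{eq:markov} with parameter $ws$, and optimise over $s$.
\end{proof}

\subsubsection{Tightness of the weights in Theorem~\ref{thm:path}}
Consider a homogeneous lazy walk with step $S$ and a uniform start. Suppose \eqref{eq:path} holds with $w_t=w$ for all $n$ and all scalar observables. Let $N$ attain $\alpha(S)$, and let $e^{F_t}$ decrease to $\one_N$. Then
\[
[\Gamma:N]^{-1}\,\Pbb(S\in N)^{n-1}\le[\Gamma:N]^{-wn}.
\]
Let $n\to\infty$. Since $-\log(1-u)\le2u$ on $[0,1/2]$, we get $w\le2\alpha(S)$. So for every such walk satisfying Assumption~\ref{ass:steps}, the weight in Theorem~\ref{thm:path} is within a factor $16r^2$ of the best weight for scalars.

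Some dependence on $r$ is necessary in any bound stated through $\alpha$. The lazy simple random walk on $\mathbb Z/r\mathbb Z$, with $r$ prime, has $\alpha=1/(2\log r)$, while its log-Sobolev constant is of order $r^{-2}$~\cite{DSC}.

\section{An application to sums indexed by a random permutation}

Let $(A_{ij})$ be an $n\times n$ array of Hermitian matrices, and let $\pi$ be a uniform permutation of $\{1,\dots,n\}$. The combinatorial sum $\sum_iA_{i,\pi(i)}$ describes permutation tests, random assignment of treatments and weighted sampling without replacement. Its terms are dependent. We show that, for large $n$, the dependence has a vanishing effect on the constants in the matrix Chernoff method.

\subsection{Related work}
For scalars, the Laplace transform of a combinatorial sum is a permanent. The sharp bound on a permanent by the $\ell_p$ norms of its rows was proved for $p\ge2$ by Carlen, Lieb and Loss~\cite{CLL}. The remaining range was conjectured in~\cite{CLL,Sam} and settled by Bristiel and Caputo~\cite{BC}. Eberhard~\cite{Eberhard} derived a scalar Bernstein inequality from the case $p=2$.

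For matrices, Mackey, Jordan, Chen, Farrell and Tropp~\cite[Corollary~10.3]{MJCFT} used exchangeable pairs. If $\sum_{i,j}A_{ij}=0$, $\|A_{ij}\|_\op\le R$ and $v=\|n^{-1}\sum_{i,j}A_{ij}^2\|_\op$, their tail bound at level $u$ is
\begin{equation}\label{eq:mackey}
m\exp\Big(-\frac{u^2}{12v+4\sqrt2Ru}\Big).
\end{equation}

\subsection{Main results}
We allow each term to depend on several values of $\pi$. Let $n\ge5$ and $1\le\ell\le n-2$. Below, $I$ and $J$ range over the $M=n!/(n-\ell)!$ ordered tuples of $\ell$ distinct indices.

\begin{theorem}\label{thm:perm}
For every $p>0$ and all $A,A_{I,J}\in\Herm$,
\[
\E\tr\exp\Big(A+\sum_IA_{I,\pi(I)}\Big)\le\max\Big\{1,\frac{M^{M/p}}{n!}\Big\}\,
\tr\exp\Big(A+\frac1p\sum_I\log\Big(\frac1M\sum_Je^{pA_{I,J}}\Big)\Big).
\]
The constant is optimal.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the symmetric group, and let $H_I$ be the subgroup that fixes each entry of $I$. It has index $M$, and $\pi(I)$ depends only on the coset $\pi H_I$. Conjugation permutes the family $(H_I)$, so the weights $w_I=1/p$ satisfy Assumption~\ref{ass:weights}.

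The normal subgroups of $\Gamma$ are the trivial group, the alternating group and $\Gamma$ itself. Each $H_I$ contains a transposition. So the three terms in the definition of $\beta$ are $(M/p)\log M-\log n!$, $-\log2$ and $0$. Apply Theorem~\ref{thm:BL}.
\end{proof}

For $m=\ell=1$ this is the permanent inequality of~\cite{BC}. When $\ell=1$, the constant equals one at
\[
p_n=\frac{n\log n}{\log n!}\le\min\Big\{2,\frac{\log n}{\log n-1}\Big\}.
\]

\begin{corollary}\label{cor:bern}
Let $n\ge5$. Suppose that $\sum_jA_{ij}=0$ for each $i$, and that $\lmax(A_{ij})\le R$ for all $i,j$. Let $v=\|n^{-1}\sum_{i,j}A_{ij}^2\|_\op$. For every $u>0$,
\[
\Pbb\Big(\lmax\Big(\sum_{i=1}^nA_{i,\pi(i)}\Big)\ge u\Big)\le m\exp\Big(-\frac{u^2}{2p_n(v+Ru/3)}\Big).
\]
\end{corollary}

\begin{proof}
We may assume $v>0$. By~\cite[Lemma~6.6.2]{Tropp15}, for $0<s<3/R$,
\[
\log\Big(\frac1n\sum_je^{sA_{ij}}\Big)\preceq\frac{s^2/2}{1-sR/3}\cdot\frac1n\sum_jA_{ij}^2 .
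\]
Apply Theorem~\ref{thm:perm} with $\ell=1$ and $p=p_n$ to the array $sA_{ij}/p_n$. By \eqref{eq:markov}, the probability is at most
\[
m\exp\Big(-\frac1{p_n}\Big(su-\frac{s^2v/2}{1-sR/3}\Big)\Big).
\]
Take $s=u/(v+Ru/3)$.
\end{proof}

Under the hypotheses of \eqref{eq:mackey}, subtracting the mean of each row leaves the sum unchanged, does not increase $v$, and at most doubles $R$. Corollary~\ref{cor:bern} then replaces the denominator in \eqref{eq:mackey} by $p_n(2v+4Ru/3)$, which is smaller for every $n\ge5$. The coefficient of $v$ tends to $2$. This limit cannot be improved, by Hoeffding's combinatorial central limit theorem~\cite{Hoeffding}.

\appendix

\section{Auxiliary results}\label{app:aux}

A \emph{state} is a positive semidefinite matrix of trace one, and a \emph{channel} is a completely positive trace-preserving map. Mutual information and conditional mutual information are defined from the von Neumann entropy $-\varphi$ by the usual formulas. They satisfy the chain rule and the data processing inequality, and are nonnegative~\cite[Chapter~11]{NC}. The \emph{fidelity} of two states is $\Fid(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$, where $\|\cdot\|_1$ is the trace norm.

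The following results are known. None of the bounds depends on the dimension of the registers $B$, $B_1$ or $B_2$.

\begin{lemma}\label{lem:qi}
\leavevmode
\begin{enumerate}[(a)]
\item \textup{(\cite[Chapter~9]{NC})} Fidelity is multiplicative under tensor products and does not decrease under channels. The function $\arccos\Fid$ is a metric, and
\[
1-\Fid(\rho,\sigma)\le\tfrac12\|\rho-\sigma\|_1\le\sqrt{1-\Fid(\rho,\sigma)^2}.
\]
\item \textup{(Fawzi and Renner~\cite{FR})} For every state $\omega$ on $YB_1B_2$ there is a channel $\mathcal R$ from $B_2$ to $B_1B_2$ such that
\[
\Fid\big(\omega,(\mathrm{id}_Y\otimes\mathcal R)(\omega_{YB_2})\big)\ge\exp\big(-\tfrac12I(Y;B_1\mid B_2)_\omega\big).
\]
\item \textup{(Alicki and Fannes~\cite{AF})} Let $\omega,\omega'$ be states on $YB$ with the same marginal on $Y$, and let $\eta=\|\omega-\omega'\|_1<1$. Then
\[
|I(Y;B)_\omega-I(Y;B)_{\omega'}|\le4\eta\log\dim Y-2\eta\log\eta-2(1-\eta)\log(1-\eta).
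\]
\item \textup{(Barnum and Knill~\cite{BK})} If $B$ is in the state $\rho_i$ with probability $p_i$, then some measurement of $B$ identifies $i$ with error probability at most $\sum_{i\ne j}\sqrt{p_ip_j}\,\Fid(\rho_i,\rho_j)$.
\end{enumerate}
\end{lemma}

Virosztek~\cite{Vir} proved that $\sqrt{\JS}$ is a metric on the positive definite matrices of any given size. We use this together with the following consequence.

\begin{lemma}\label{lem:JS}
For positive definite $A,B,W$,
\[
\JS(A,B)\le\tfrac12D(A\|B),\qquad \JS(A,B)\le D(W\|A)+D(W\|B).
\]
\end{lemma}

\begin{proof}
With $M=(A+B)/2$, expanding the definitions gives $\frac12D(A\|B)=\JS(A,B)+D(M\|B)$. This proves the first bound. The triangle inequality gives $\JS(A,B)\le2\JS(W,A)+2\JS(W,B)$, so the second follows from the first.
\end{proof}

\begin{lemma}\label{lem:CS}
For positive definite $A,B$ and Hermitian $K$,
\[
\big(\tr K(A-B)\big)^2\le\tr\big[(A-B)(\log A-\log B)\big]\cdot\tr\Big[\frac{A+B}2K^2\Big].
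\]
\end{lemma}

\begin{proof}
Let $C=A-B$ and $A_u=B+uC$ for $u\in[0,1]$. Work in an eigenbasis of $A_u$, with eigenvalues $a_j$. Let $L_{jl}$ be the logarithmic mean of $a_j$ and $a_l$, which is at most $(a_j+a_l)/2$. Then
\[
g(u):=\frac d{du}\tr[C\log A_u]=\sum_{j,l}\frac{|C_{jl}|^2}{L_{jl}}.
\]
By the Cauchy--Schwarz inequality,
\[
|\tr KC|\le g(u)^{1/2}\Big(\sum_{j,l}L_{jl}|K_{jl}|^2\Big)^{1/2}\le g(u)^{1/2}\big(\tr A_uK^2\big)^{1/2}.
\]
Integrate over $u\in[0,1]$ and apply the Cauchy--Schwarz inequality once more.
\end{proof}

\end{document}
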